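\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)},itemsep=0pt,topsep=3pt}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\scshape\filcenter}{\thesubsection}{1em}{}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\par\medskip}

\newcommand{\sm}{\setminus}
\newcommand{\Hex}{\mathrm{Hex}}
\renewcommand{\le}{\leqslant}
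\renewcommand{\ge}{\geqslant}

\tikzset{lab/.style={fill=white,inner sep=1.5pt,font=\small}}
\newcommand{\hexa}[3]{%
  \foreach \s in {1,-1}{
    \draw (0,0) -- node[lab]{#1} (0.9,\s) -- node[lab]{#2} (2.5,\s) -- node[lab]{#3} (3.4,0);
    \fill (0.9,\s) circle (1.6pt); \fill (2.5,\s) circle (1.6pt);}
  \fill (0,0) circle (1.6pt); \fill (3.4,0) circle (1.6pt);}

\title{Forbidden minors for constraint matroids:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
\textbf{Abstract.} In 2026, Turner stated a forbidden-minor theorem describing when a connected graphic matroid has a graph in which prescribed sets of edges are connected. We show that the statement is false as printed: one infinite family of obstructions is missing, and its smallest members have seven edges. We determine this family exactly and give a short proof of the corrected theorem, under the original hypotheses.

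\hspace{0.4cm} The proof has two steps. One contraction removes a $3$-connected torso, and a minimal counterexample argument then settles the series-parallel case. We also give a short proof of Carmesin's theorem on the $3$-connected case, so that only classical results are assumed.
\end{minipage}
\end{center}

\section{Introduction}
Tutte's theorem of 1959 says which matroids are cycle matroids of graphs~\cite{tutte59}. The graph is in general not unique, so one may ask whether it can be chosen to make some given sets of edges connected. Carmesin met this question while characterising the embeddability of $2$-complexes in $3$-space through their dual matroids~\cite{carmIII,carmIV}. We study it in the form given by Turner~\cite{turner}.

\begin{dfn}
A \emph{constraint matroid} $(M,c)$ consists of a graphic matroid $M$ and a finite family $c$ of subsets of $E(M)$, its \emph{colours}. A \emph{graph of $M$} is a graph whose cycle matroid is $M$. It is a \emph{realisation} of $(M,c)$ if every colour is a connected set of edges in it. A \emph{constraint minor} is obtained by repeatedly contracting an edge, forgetting a colour, or merging two parallel edges into one that carries the colours of both.
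\end{dfn}

Each operation can be performed on a realisation, so constraint minors of realisable constraint matroids are realisable. The six \emph{$3$-connected obstructions} have one colour each. They are $K_4$ with a perfect matching coloured; the wheel with four spokes, with two opposite rim edges coloured; and the four triangular prisms in which each triangle has at least two coloured edges and the edges between the triangles are colourless. They are unrealisable because their matroids have only one graph.

\begin{thm}[Carmesin 2017 \cite{carmIII}]\label{thm:3con}
If $Z$ is a disconnected set of edges in a simple $3$-connected graph $W$, then $(M(W),\{Z\})$ has a $3$-connected obstruction as a constraint minor.\footnote{Carmesin allows the deletion of colourless edges. The version for the present operations is from \cite[Appendix~B]{turner}. We prove it directly in Appendix~\ref{app}.}
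\end{thm}

A $2$-separation is \emph{totally nested} if it crosses no other $2$-separation, and a connected constraint matroid is \emph{colour-complete} if the sides of all such separations are colours. Turner's main theorem \cite[Theorem~1.3]{turner} extends Theorem~\ref{thm:3con} to this class. Its list consists of items (i)--(iii) below and three `unbalanced hexagons'. These are the constraint matroid $\Hex$ in Figure~\ref{fig}, and its variants $\Hex^+$ and $\Hex^{++}$ in which the chord carries one or two of the colours.

That list is incomplete, so the theorem cannot be proved exactly as printed. Our main result has the same hypotheses and the same items (i)--(iii), and repairs the last item.

\begin{thm}\label{thm:main}
A colour-complete connected constraint matroid is realisable if and only if none of its constraint minors is
\begin{enumerate}
\item a $3$-connected obstruction; or
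\item an unrealisable constraint diatom (Section~\ref{sec:diatoms}); or
\item an unrealisable constraint radiolarian (Section~\ref{sec:diatoms}); or
\item a hexagon bundle (Section~\ref{sec:bundles}).
\end{enumerate}
\end{thm}

The repair is the smallest possible.

\begin{prop}\label{prop:needed}
Every hexagon bundle can be extended, by adding colours, to an unrealisable colour-complete connected constraint matroid whose only constraint minor among \textnormal{(i)--(iv)}, $\Hex^+$ and $\Hex^{++}$ is that bundle.
\end{prop}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}
\hexa{$1$}{$2$}{$3$}
\draw (0,0)--(3.4,0);
\end{scope}
\begin{scope}[xshift=4.6cm]
\hexa{$2,3$}{$1,3$}{$1,2$}
\draw (0,0)--(3.4,0);
\end{scope}
\begin{scope}[xshift=9.2cm]
\hexa{$2,3$}{$1,3$}{$1,2$}
\draw (0,0)-- node[lab]{$3$} (1.7,0) -- node[lab]{$1$} (3.4,0);
\fill (1.7,0) circle (1.6pt);
\end{scope}
\end{tikzpicture}
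\caption{Three hexagon bundles, with each edge labelled by its colours. The first is $\Hex$. The other two are missing from the list in \cite{turner}.}
\label{fig}
\end{figure}

Thus each of the infinitely many bundles other than $\Hex$ gives a counterexample to the printed statement. They are lost in \cite[Section~7]{turner}, in the last case of the lemma on unbalanced circular torsos. That case selects an edge carrying just one of three given colours, and the middle example in Figure~\ref{fig} has no such edge.

The argument in \cite{turner} builds a new tree decomposition, isolates three kinds of obstruction to its existence, and then extracts a forbidden minor from each kind of obstruction and each kind of bag. We need none of these steps. In Section~\ref{sec:fold} we show that a $3$-connected torso either yields an obstruction from (i), or can be contracted to three vertices without losing unrealisability. This reduces the theorem to series-parallel matroids. In Section~\ref{sec:sp} we take a minimal unrealisable series-parallel example and compare the effect of contracting one edge with that of forgetting one colour. This determines its shape, and we never have to analyse when a circuit, diatom or radiolarian is realisable. Section~\ref{sec:proof} combines the two steps. The algorithmic results of \cite{turner} are not considered here.

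Several devices come from earlier work. Reducing one side of a $2$-separation to a single edge, with or without a given colour (Lemma~\ref{lem:edge}), appears in both \cite{carmIII} and \cite{turner}. From \cite{turner} we take the distinction between colours that span a side and colours that only meet it, and the representation of a side by a path of length two. The contraction that we call a fold also occurs in individual cases of \cite[Section~7]{turner}; the new point is that the folds decide realisability. The appendix follows Carmesin in fixing a colourless bond and contracting blocks on its two sides, but a vertex ordering replaces most of the case analysis.

We follow Oxley~\cite{oxley} for matroid terminology. Graphs may have parallel edges, and graphs of matroids have no isolated vertices. We identify a set of edges with the subgraph it forms, and the empty set counts as connected.

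\section{Diatoms and radiolarians}\label{sec:diatoms}
A \emph{spindle} is a union of at least three internally disjoint paths, its \emph{strands}, between two vertices, its \emph{poles}. By Whitney's theorem (see Section~\ref{sec:prelim}), the graphs with the same cycle matroid as a spindle are obtained by reordering the edges within its strands.

A \emph{diatom} is the cycle matroid of a spindle whose strands have length at most two. A \emph{radiolarian} is the cycle matroid of a graph obtained from a cycle by replacing some of its edges, possibly none, each by two or more internally disjoint paths of length at most two. These are the classes of \cite{turner}. A \emph{constraint diatom} or \emph{constraint radiolarian} is such a matroid with arbitrary colours.

\section{Hexagon bundles}\label{sec:bundles}
\begin{dfn}[Hexagon bundle]
A \emph{hexagon bundle} is the cycle matroid of a spindle whose strands have length at most three, with three colours $X_1,X_2,X_3$, each declared \emph{thin} or \emph{thick}, such that:
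\begin{enumerate}
\item there are at least two strands of length three, and exactly two if some colour is thin;
\item the edges of each strand of length three can be named $e_1,e_2,e_3$ so that $X_i$ contains just $e_i$ if it is thin, and just the other two if it is thick;
\item on each strand of length two, the edges have one colour each, and these two colours are thick and distinct; and
\item there is at most one strand of length one, and it is colourless.
\end{enumerate}
\end{dfn}

\begin{obs}\label{obs:middle}
Let $M$ be the cycle matroid of a spindle with a strand $K$ of length three. Suppose that for each $e\in K$ there is a colour $X\in c$ such that either $X\cap K=\{e\}\ne X$, or $X\cap K=K-e$ and $X$ contains no strand. Then $(M,c)$ is unrealisable. In particular, hexagon bundles are unrealisable.
\end{obs}
\begin{proof}
Given a graph of $M$, let $e$ be the middle edge of $K$. Either $e$ is a component of $X$ and not the only one, or $X$ meets both poles without joining them.
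\end{proof}

\begin{eg}
The only bundle with three thin colours is $\Hex$. Contracting an edge of the hexagon in $\Hex^+$ or $\Hex^{++}$ whose colour also lies on the chord gives a radiolarian, which is unrealisable by Observation~\ref{obs:middle}. This is why these two need not be listed in Theorem~\ref{thm:main}.
\end{eg}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
Let $(M,c)$ be a hexagon bundle with poles $x,y$. Add every strand and the complement of every strand as a colour. The result is colour-complete and unrealisable, and the added colours are connected in every graph of $M$.

For $\{i,j,k\}=\{1,2,3\}$, form a graph $G_i$ by ordering each strand of length three as $e_j,e_i,e_k$ from $x$ to $y$, and turning each strand of length two so that an edge in $X_j$ lies at $y$ and an edge in $X_k$ lies at $x$. All colours but $X_i$ are connected in $G_i$. So forgetting any $X_i$ gives something realisable.

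Now consider contracting an edge $e$. If $e$ is the edge $e_i$ of its strand, or forms a strand with one edge of $X_i$, then $G_i/e$ is a realisation. Indeed, a thin $X_i$ has become a single edge, while a thick $X_i$ now joins the poles and has all its edges at the poles. Otherwise $e$ is a whole strand. Then the components of $M/e$ have rank at most two, so any two edges meet in a graph of a connected minor of $M/e$.

As $M$ is simple, it follows that every connected unrealisable constraint minor has matroid $M$ and retains $X_1,X_2,X_3$. It is not in (i)--(iii), since $M$ has two series classes of size three and those matroids have at most one. If it has only three colours, then it is $(M,c)$.
\end{proof}

\section{Preliminaries: networks and torsos}\label{sec:prelim}
A \emph{network} is a connected graph with two distinguished vertices, its \emph{poles}, in which every edge lies on a path between the poles. A set of edges \emph{spans} the network if it contains such a path. Two networks on the same edge set are \emph{equivalent} if they have the same cycles and the same paths between the poles, as sets of edges. To \emph{substitute} a network for an edge is to delete the edge and identify its ends with the poles, either way round. A network is \emph{parallel} if it is a union of two networks that share just their poles. So a network with at least two edges is non-parallel exactly when its poles are non-adjacent and deleting them leaves a connected graph.

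We use the classical description of the graphs of a matroid, which combines Whitney's $2$-isomorphism theorem~\cite{whitney} with the decomposition of Tutte~\cite{tutte66} and of Cunningham and Edmonds~\cite{ce}; see also \cite[Sections~5.3, 5.4 and~8.3]{oxley}. A connected graphic matroid $M$ with at least three edges is, in a unique way, a $2$-sum of \emph{torsos} arranged in a tree, where each torso is a circuit or bond with at least three edges or the cycle matroid of a simple $3$-connected graph, and no two circuits or two bonds are adjacent. We call torsos of the last kind \emph{$3$-connected}. An edge $w$ of a torso is \emph{real} if it lies in $E(M)$. Its \emph{branch} $B_w$ is $\{w\}$ if $w$ is real, and otherwise consists of the real edges in the part of the tree attached at $w$. The following facts hold.
\begin{enumerate}[label=(T\arabic*)]
\item The sides of the totally nested $2$-separations are the branches with at least two edges.
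\item Each branch $B_w$ carries an equivalence class of networks, its \emph{drawings}. For any fixed torso, the graphs of $M$ are exactly those obtained from a graph of the torso by substituting a drawing of $B_w$ for each edge $w$. A bond or $3$-connected torso has only one graph, and the graphs of a circuit are its cyclic orderings.
\item A partition of $E(M)$ into at least three parts is the set of branches of a circuit torso if and only if some graph of $M$ arises from a cycle by substituting networks on these parts, none with a cutvertex. The same holds for bond torsos, with parallel edges in place of the cycle and with non-parallel networks.
\item The matroid $M$ has no $3$-connected torso if and only if it has no $M(K_4)$-minor. It is then called \emph{series-parallel}.
\end{enumerate}
Whether a set spans a branch does not depend on the drawing. Also, if $e$ is a real edge of a circuit torso, then $M/e$ is connected.

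\subsection{Guarded colourings}
Colour-completeness can be lost under contraction. We use only the following consequence of it and (T1), which will survive the contractions that we make.

\begin{dfn}[Guarded]
A connected constraint matroid $(M,c)$ is \emph{guarded} if, for every branch $B$ of a $3$-connected torso with $|B|\ge2$, at least one of $B$ and $E(M)\sm B$ is a colour.
\end{dfn}

\section{$3$-connected torsos: folding}\label{sec:fold}
Throughout this section, $(M,c)$ is a guarded connected constraint matroid and $W$ is the graph of a $3$-connected torso. For a colour $X$, put
\[
S_X=\{w\in E(W): X\text{ spans }B_w\},\qquad T_X=\{w\in E(W): X\cap B_w\ne\varnothing\}.
\]

\begin{lem}\label{lem:edge}
If $S_X\subseteq Z\subseteq T_X$, then $(M(W),\{Z\})$ is a constraint minor of $(M,c)$.
\end{lem}
\begin{proof}
Forget the other colours and fix a graph of $M$. Let $H$ be its drawing of $B_w$, with poles $x,y$. It suffices to split $V(H)$ into two connected sets, each containing a pole, so that $X$ has an edge between them exactly when $w\in Z$. For then we can contract both sets and merge the remaining edges of $H$.

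If $w\in Z$, take an $x$--$y$ path through an edge $e\in X$, delete $e$, and extend the two resulting paths to a partition into connected sets. If $w\notin Z$, let $U$ be the set of vertices reachable from $x$ along edges of $X\cap B_w$. Then $y\notin U$, and we take the component of $H-U$ containing $y$, and its complement.
\end{proof}

\begin{dfn}[Fold]
For $xy\in E(W)$, the \emph{fold at $xy$} is obtained from $(M,c)$ by contracting the branches of all edges of $W-x-y$. We write $D_x$ for the union of the branches $B_{xv}$ with $v\ne y$, and define $D_y$ symmetrically.
\end{dfn}

\begin{lem}\label{lem:triangle}
The fold at $xy$ is connected and guarded, and has fewer edges than $M$. Each of its realisations arises from a triangle $xyz$ by substituting a drawing of $B_{xy}$ for $xy$, and networks on $D_x$ and $D_y$ for $xz$ and $yz$. A set spans $D_x$ or $D_y$ exactly when it spans one of the constituent branches.
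\end{lem}
\begin{proof}
Let $F$ be the contracted set. The graph $W-x-y$ is connected and has an edge, so $F\ne\varnothing$ and $W-x-y$ contracts to a single vertex $z$. The fold therefore has a graph obtained by substituting the remaining branches into a triangle with parallel edges. Hence it is connected, and its $3$-connected torsos are those of $M$ that lie in the remaining branches. A branch $B$ of such a torso becomes $B\sm F$, and a colour $X$ becomes $X\sm F$. So the fold is guarded.

Since $x$ and $y$ have degree at least three in $W$, the networks on $D_x$ and $D_y$ in this graph are parallel, and so have no cutvertex. By (T3), they and the blocks of the drawing of $B_{xy}$ are the branches of a circuit torso of the fold. By (T2), a realisation arranges equivalent networks in some cyclic order. As $(M,c)$ is guarded, either $B_{xy}$ is a single edge, or one of $B_{xy}$ and $D_x\cup D_y$ is a colour of the fold. In each case $D_x$ and $D_y$ are consecutive in the cyclic order, and the other networks form a drawing of $B_{xy}$.
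\end{proof}

\begin{lem}[Folding]\label{lem:fold}
Suppose that $(M,c)$ has no $3$-connected obstruction as a constraint minor, and that the fold at every edge of $W$ is realisable. Then $(M,c)$ is realisable.
\end{lem}
\begin{proof}
For each $xy\in E(W)$, choose a realisation $G_{xy}$ of the fold at $xy$. Name its \emph{corners} $x,y,z$ as in Lemma~\ref{lem:triangle}, and call $B_{xy},D_x,D_y$ its \emph{sides}. Substitute its drawing of $B_{xy}$ for the edge $xy$ of $W$, respecting the names $x$ and $y$. This gives a graph $G$ of $M$. We show that each colour $X$ is connected in $G$. By Lemma~\ref{lem:edge} and Theorem~\ref{thm:3con},
\begin{equation}\label{eq:between}
\text{every set $Z$ with $S_X\subseteq Z\subseteq T_X$ is connected in $W$.}
\end{equation}

\textbf{Case 1.} The set $S_X$ is nonempty. It is connected, so its vertex set $V(S_X)$ lies in a single component of $X$ in $G$. Let $xy\in T_X$. By \eqref{eq:between} we may assume that $x\in V(S_X)$. In $G_{xy}$, the colour $X$ then spans $B_{xy}$ or $D_x$, and so meets $x$. As it is connected there, every component of $X\cap B_{xy}$ contains $x$ or $y$. If one contains $y$, then a path in $X$ leads from $y$ to another corner, so $X$ spans $B_{xy}$ or $D_y$, and $y\in V(S_X)$. Thus every component of $X\cap B_{xy}$ meets $V(S_X)$, and $X$ is connected in $G$.

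\textbf{Case 2.} The set $S_X$ is empty. If $X$ lies in a single branch $B_{xy}$, it is connected in $G$ because it is connected in $G_{xy}$. Otherwise consider any two edges of $T_X$. By \eqref{eq:between} they are adjacent, so call them $xy$ and $xy'$. In $G_{xy}$, the colour $X$ is connected and spans no side, so it meets at most one corner. It has edges in both $B_{xy}$ and $D_x$, so this corner is $x$, and $X\cap B_{xy}$ is connected and meets $x$. The same holds for $X\cap B_{xy'}$. Hence the parts of $X$ in any two branches have a connected union, and $X$ is connected in $G$.
\end{proof}

\section{Series-parallel matroids: critical edges}\label{sec:sp}
The main result of this section needs no assumption on the colours.

\begin{thm}\label{thm:sp}
Every unrealisable connected series-parallel constraint matroid has a constraint minor that is an unrealisable diatom, an unrealisable radiolarian or a hexagon bundle.
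\end{thm}

By (T4) it suffices to treat a \emph{minimal} example $(M,c)$, one whose proper connected constraint minors are all realisable. We fix one for this section. It is simple, since after merging two parallel edges we could take a realisation and double the merged edge. For each colour $X$, fix a graph $G_X$ of $M$ in which all the other colours are connected. Call a branch of a bond torso \emph{long} if it has at least three edges. The remaining branches of bond torsos are paths of length at most two.

\begin{lem}\label{lem:long}
If some bond torso has two long branches, then $(M,c)$ is a hexagon bundle.
\end{lem}
\begin{proof}
Let $K$ and $L$ be two such branches. In each graph of $M$, the branches of this torso share their two poles. Say that a set \emph{spans} if it contains a path between the poles, and that an edge is \emph{inner} in a graph of $M$ if it meets neither pole. An edge $e\in K$ is \emph{critical} for a colour $X$ if $X$ does not span and either
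\[
\text{(a)}\quad X\sm L=\{e\}\ne X,\qquad\text{or}\qquad\text{(b)}\quad X+e\text{ spans}.
\]
This does not depend on the choice of graph.

\begin{claim}\label{clm:some}
Every edge $e\in K$ that lies in a circuit torso is critical for some colour.
\end{claim}
\begin{cproof}
Suppose not. As $M/e$ is connected, contracting $e$ gives a constraint matroid with a realisation $G_1$. By (T3), $L$ is still a branch of a bond torso, so it appears in $G_1$ as a drawing $H$, with poles $x,y$ say.

In $(M,c)$, contract the edges of the connected graph $H-x-y$ and merge parallel edges. This replaces $L$ by a path with two edges $a$ and $b$, which carry the colours that meet $x$ and $y$ in $H$, respectively. As $L$ is long, the result is a proper connected constraint minor, so it has a realisation $G_2$. By (T3) and (T2), the edges $a,b$ form a path between the poles of $G_2$. Replace this path by $H$, with $x$ at the pole incident with $a$. We obtain a graph $G$ of $M$, and reach a contradiction by showing that every colour $X$ is connected in $G$.

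If $X\subseteq L$ or $X\cap L=\varnothing$, this is inherited from $G_1$ or $G_2$. If $X$ spans, then it joins the poles in all three graphs. By $G_1$ every component of $X\cap L$ meets a pole, and by $G_2$ so does every component of $X\sm L$. So $X$ is connected.

In the remaining case, since $e$ is not critical, the colour $X-e$ of $G_1$ has edges inside and outside $L$ and does not join the poles. So it meets exactly one pole, say $x$. Then $X\cap L$ is connected in $H$, and meets $x$ but not $y$. Hence $a$ has colour $X$ and $b$ does not. Passing from $G_2$ to $G$ replaces the pendant edge $a$ of this colour by a connected set at $x$, which keeps the colour connected.
\end{cproof}

\begin{claim}\label{clm:only}
If an edge $e\in K$ lies in a circuit torso and is inner in $G_X$, then it is critical for $X$ and for no other colour.
\end{claim}
\begin{cproof}
A colour for which $e$ is critical is disconnected in $G_X$: in case (a) the edge $e$ is one of several components, and in case (b) the colour meets both poles without joining them. So the colour can only be $X$. Now apply Claim~\ref{clm:some}.
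\end{cproof}

Choose a leaf of the tree of torsos within the branch $K$. As $M$ is simple, this leaf is a circuit. In every graph of $M$, its real edges form a path $P$ of length at least two whose internal vertices have degree two. Some edge of $P$ is inner, since otherwise $P$ would be a path of length two between the poles, and hence all of $K$. So by Claim~\ref{clm:only},
\begin{equation}\label{eq:private}
\text{for each colour $X$, some edge $e_X\in P$ is critical for $X$ and for no other colour.}
\end{equation}
We have $X\cap P=\{e_X\}$ in case (a), and $X\cap P=P-e_X$ in case (b).

\begin{claim}\label{clm:three}
We have $K=P$ and $|P|=3$, and $X\mapsto e_X$ is a bijection from the colours to $P$.
\end{claim}
\begin{cproof}
Our bond torso is adjacent, in the direction of $K$, to a circuit torso. Its other branches $K_1,\dots,K_m$ partition $K$, where $m\ge2$, and a set spans $K$ exactly when it spans each $K_i$. Suppose that $K\ne P$, so that $P\subseteq K_1$, say. The branch $K_2$ contains an edge $f$ of a circuit torso, since it is a single edge or contains a leaf. By Claim~\ref{clm:some}, $f$ is critical for some colour $X$. As $X$ has an edge in $P$, it is (b) that holds for $f$. So $X$ spans $K_1$ but not $K_2$. Now (a) fails for $e_X$, because a single edge of $P$ does not span $K_1$. And (b) fails for $e_X$, because $e_X\notin K_2$. This contradiction shows that $K=P$.

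In particular $|P|\ge3$. If $e$ is critical for $X$, then $X\cap P$ is $\{e\}$ or $P-e$, so $e_X$ is the only critical edge for $X$. But all $|P|-2$ inner edges of $P$ in $G_X$ are critical for $X$. Hence $|P|=3$. The map is injective by \eqref{eq:private} and surjective by Claim~\ref{clm:some}.
\end{cproof}

The claims apply to every ordered pair of long branches of the torso. So the graphs of $M$ are spindles with strands of length at most three, and there are three colours $X_1,X_2,X_3$, none of which spans. The edges of each long strand can be named $e_1,e_2,e_3$ so that $X_i$ contains just $e_i$ or just the other two, and $e_i$ is the middle edge in $G_{X_i}$. It remains to read off the rest of the definition of a bundle.

Suppose that $X_i\cap K=\{e_i\}$. Then (a) holds, so $X_i\subseteq K\cup L$ and there is no third long strand. Moreover $|X_i\cap L|=1$, since otherwise Observation~\ref{obs:middle} would still apply to $L$ after contracting the edge $e_i$ of $K$. Thus each colour is thin or thick, and thin colours avoid the short strands. A strand of length one is colourless as no colour spans, and there is at most one as $M$ is simple.

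Finally, consider a strand of length two. No colour contains both its edges. Each edge has a colour, since otherwise Observation~\ref{obs:middle} would still apply after contracting the other edge. And neither edge has two colours: for $\{i,j,k\}=\{1,2,3\}$, thick colours $X_i$ and $X_j$ meet opposite poles in $G_{X_k}$, and each meets only one because it is connected and does not span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
By Lemma~\ref{lem:long}, we may assume that each bond torso has at most one long branch. If there is no bond torso, then $M$ is a circuit and hence a radiolarian. If some bond torso has no long branch, then $M$ is a diatom.

Otherwise take a bond torso $N$, and let $O$ be the adjacent circuit torso in the direction of its long branch. For any other bond torso adjacent to $O$, the branch in the direction of $O$ is long too, since it includes two branches of $N$ and a further branch of $O$. So at every bond torso adjacent to $O$, all branches leading away from $O$ are paths of length at most two. Hence $M$ is a radiolarian.
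\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Everything in the list is unrealisable, so none of it is a constraint minor of a realisable constraint matroid.

For the converse we show, by induction on the number of edges, that every unrealisable guarded connected constraint matroid $(M,c)$ has a constraint minor in the list. This suffices because colour-complete constraint matroids are guarded. If $M$ is series-parallel, apply Theorem~\ref{thm:sp}. Otherwise $M$ has a $3$-connected torso. By Lemma~\ref{lem:fold}, either $(M,c)$ has a $3$-connected obstruction as a constraint minor, or some fold is unrealisable. By Lemma~\ref{lem:triangle}, the induction hypothesis applies to that fold.
\end{proof}

\begin{thebibliography}{9}
\bibitem{carmIII} J.~Carmesin. Embedding simply connected 2-complexes in 3-space -- III. Constraint minors. arXiv:1709.04645, 2017.
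\bibitem{carmIV} J.~Carmesin. Embedding simply connected 2-complexes in 3-space -- IV. Dual matroids. arXiv:1709.04652, 2017.
\bibitem{ce} W.~H. Cunningham and J.~Edmonds. A combinatorial decomposition theory. \emph{Canadian Journal of Mathematics}, 32(3):734--765, 1980.
\bibitem{lec} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach, 1967.
\bibitem{oxley} J.~G. Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.
\bibitem{turner} W.~J. Turner. Graphic matroids with connectivity constraints. arXiv:2611.01841, November 2026.
\bibitem{tutte59} W.~T. Tutte. Matroids and graphs. \emph{Transactions of the American Mathematical Society}, 90(3):527--552, 1959.
\bibitem{tutte66} W.~T. Tutte. \emph{Connectivity in Graphs}. University of Toronto Press, 1966.
\bibitem{whitney} H.~Whitney. 2-isomorphic graphs. \emph{American Journal of Mathematics}, 55(1):245--254, 1933.
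\end{thebibliography}

\appendix
\section{A proof of the $3$-connected case}\label{app}
We use a theorem of Lempel, Even and Cederbaum~\cite{lec}. If $st$ is an edge of a connected graph without a cutvertex, then its vertices have a linear order, an \emph{$st$-order}, in which $s$ is first, $t$ is last, and every other vertex has an earlier and a later neighbour. For vertices $p<q$, the sets $\{v:v\le p\}$ and $\{v:v\ge q\}$ are then connected, and each component of the rest is adjacent to both. In particular, given three vertices, we can contract the graph to a triangle that keeps them apart and retains the edge $st$.

\begin{proof}[Proof of Theorem~\ref{thm:3con}]
Call the edges of $Z$ coloured, and merge parallel edges whenever they arise. Let $Z_0$ be a component of $Z$, and let $st$ be an edge of another component. Let $R$ be the component of $W-V(Z_0)$ containing $st$, and put $L=W-V(R)$. Then $L$ is connected and has at least two vertices. The edges between $L$ and $R$ are colourless, and their ends in $L$ are joined by coloured paths in $L$. Contractions within $L$ or $R$ preserve these last two properties.

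Let $Q$ be the block of $R$ containing $st$. For each vertex $q$ of $Q$, contract onto $q$ the component $R_q$ of $R-E(Q)$ that contains it. Call a connected subgraph of $L$ \emph{wide} if it has at least two neighbours in $Q$. We claim that
\begin{equation}\label{eq:wide}
\text{every vertex $v$ of $L$ is avoided by some wide subgraph.}
\end{equation}
Otherwise, in $W$, each component of $L-v$ has neighbours in at most one $R_q$. Choose $q$ so that some component of $L-v$ has no neighbour in $R-V(R_q)$. Then $\{v,q\}$ separates all such components, together with $R_q-q$, from $Q-q$. This contradicts $3$-connectivity.

If $L$ has a cutvertex $v$, choose a wide component $J$ of $L-v$ and contract the rest of $L$ onto $v$. This preserves \eqref{eq:wide}: the subgraph $J$ avoids $v$, and for a vertex of $J$ we use the image of a wide subgraph that avoided it before. So we may assume that $L$ has no cutvertex. Then $L-v$ is wide for every $v$.

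\textbf{Case 1.} There are two disjoint wide subgraphs. Extend them to a partition of $L$ into two connected sets, and contract these to vertices $a$ and $b$. The edge $ab$ is coloured. It suffices to split $Q$ into connected sets $S\ni s$ and $T\ni t$, each adjacent to both $a$ and $b$, as this gives the $K_4$ obstruction.

In an $st$-order of $Q$, take neighbours $a_1<a_2$ of $a$ and $b_1<b_2$ of $b$. If $\max(a_1,b_1)<\min(a_2,b_2)$, split the order between these two vertices. So by symmetry assume that $a_2\le b_1$, and start with $S=\{v:v\le a_1\}$ and $T=\{v:v\ge b_2\}$. If $a_2$ and $b_1$ lie in different components of $Q-S-T$, add the component of $a_2$ to $T$ and all others to $S$, and we are done. If they lie in the same component, contract it to a vertex $h$, add all others to $S$, and contract $S$ and $T$ onto $s$ and $t$.

We now have a spanning wheel with hub $h$ and rim $abts$, in which $ab$ and $st$ are coloured. If $hs$ or $ht$ is coloured, contract $st$. If instead $at$ or $bs$ is an edge, contract $hs$ or $ht$, respectively. Each of these gives the $K_4$ obstruction. If none applies, we have the wheel obstruction.

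\textbf{Case 2.} No two wide subgraphs are disjoint. As $L-v$ is always wide, each vertex $v$ of $L$ has at most one neighbour in $Q$. Suppose that $L$ has only two neighbours $q,q'$ in $Q$. By \eqref{eq:wide}, each of them has at least two neighbours in $L$. So Menger's theorem gives two disjoint paths in $L$ from neighbours of $q$ to neighbours of $q'$. Both are wide, a contradiction. Hence there are three disjoint edges between $L$ and $Q$.

Contract $Q$ and $L$ to triangles $sth$ and $s't'h'$, retaining $st$, so that these three edges become $ss'$, $tt'$ and $hh'$. No further edge joins the triangles, since its end in $s't'h'$ and the other two vertices of that triangle would come from disjoint wide subgraphs. So we have a prism, and at least two edges of $s't'h'$ are coloured. If $hs$ or $ht$ is coloured, this is a prism obstruction. Otherwise, contracting $hh'$ and $s't'$ gives the $K_4$ obstruction.
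\end{proof}

\end{document}
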